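# Saturation Density and Structure of Random Sequential Addition of Hard Spheres in the High-Dimensional Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random sequential addition (RSA) of congruent spheres in $\mathbb R^d$ has been simulated up to $d=8$, and several scalings of its saturation density $\phi_s$ have been proposed. We derive a closed cavity equation for the process at large $d$ that remains applicable up to saturation. It gives
$$2^d\phi_s=\tfrac12 d\ln d+d\ln\ln d+\left(1+\tfrac12\ln\tfrac{\pi}{8}\right)d+o(d).$$
At this density, independently placed exclusion spheres would leave about one hole per exclusion volume. We also obtain the structure factor in closed form. Its value at the origin vanishes as $1/(d\ln d)$, and the amplitude of the logarithmic contact singularity vanishes as $4/\ln d$. The cavity equation rests on the diagrammatic truncation customary in high-dimensional liquid theory. We find its leading corrections to be exponentially small, but do not prove it mathematically. The passage from that equation to the density formula is proved in full.

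## I. INTRODUCTION

In RSA, trial spheres arrive at uniformly random positions, and each is kept if it overlaps no sphere kept earlier. We take the sphere diameter as the unit of length. Volumes, including the measure in all spatial integrals, are expressed in units of the exclusion volume $\kappa_d=\pi^{d/2}/\Gamma(1+d/2)$. Trials arrive at unit rate per unit volume. The number of centers per unit volume at time $t$ is then $\lambda(t)=2^d\phi(t)$, where $\phi$ is the packing density. We write $\lambda_s=2^d\phi_s$ for its limit as $t\to\infty$.

Torquato, Uche and Stillinger [1] simulated the process for $d\le6$ and found $\lambda_s$ to be nearly linear in $d$. They argued that linear growth persists, with the high-dimensional form $(d+2)(1-S_0)/2$. Here $S_0$ is the structure factor at zero wavenumber, which appeared to settle near $0.05$. Torquato [2] later suggested a term $d\ln d$ with an undetermined coefficient. Zhang and Torquato [3] reached $d=8$, but their data did not separate $d\ln d$ from $d^2$. The data did suggest that $S_0\to0$.

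Related problems point to the scale $\frac12d\ln d$. Campos, Jenssen, Michelen and Sahasrabudhe [4] constructed packings with $2^d\phi\ge(\frac12-o(1))d\ln d$ by a different random algorithm. The same scale governs coverings by random balls [5]. Ikeda and Zamponi [6] obtained it for insertion–deletion dynamics by comparing the refilling of a cage with insertion elsewhere. They note that the saturation density of RSA is left undetermined by Ref. [4]. Random-graph models of RSA [7] give $\lambda=\ln(1+t)$, which does not saturate.

Our main result is
$$\lambda_s=\Lambda_d+o(d),\qquad \Lambda_d=\tfrac12d\ln d+d\ln\ln d+\left(1+\tfrac12\ln\tfrac\pi8\right)d. \tag{1}$$
The third coefficient, $0.5326\ldots$, is the delicate one. The law $\lambda=\ln(1+t)$ fails while exponentially many holes per exclusion volume remain, and filling them adds a density of order $d$. One must therefore follow the process through this last stage. Doing so also yields
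$$S_0\simeq\frac1{2\lambda_s}\sim\frac1{d\ln d},\qquad a_0\simeq-\frac{2d}{\lambda_s}\sim-\frac4{\ln d}, \tag{2}$$
where $g_2(r)\simeq a_0\ln(r-1)$ is the pair correlation function near contact.

These results have two levels of rigor. The closure of Sec. III is an asymptotic derivation of the kind used for high-dimensional fluids [8] and the random Lorentz gas [9]. It is not a mathematical proof. Given the closure, even with an error factor $e^{o(d)}$, Eq. (1) is a theorem. Equation (2) is derived at the same level as the closure.

Section II collects geometric facts, Sec. III derives the cavity equation, and Sec. IV solves it. Appendix A proves two hole-counting lemmas. Appendix B tests the fluctuation calculation on the exactly solvable ghost RSA packing.

## II. SOME KNOWN RESULTS FOR OVERLAPS AND RANDOM CELLS

Let $K$ be the indicator function of the unit ball. Its Fourier transform is
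$$\hat K(k)=\Gamma(1+d/2)\,(2/k)^{d/2}J_{d/2}(k).$$
The first zero of $J_{d/2}$ exceeds $d/2$, and $|J_{d/2}|\le1$. Hence
$$\hat K(k)\ge-(2/e)^{d/2}e^{O(\ln d)}. \tag{3}$$

The overlap volume $\alpha=K*K$ of two exclusion spheres at distance $r$ satisfies
$$1-\alpha(r)=\frac{\kappa_{d-1}}{\kappa_d}\int_{-r/2}^{r/2}(1-x^2)^{(d-1)/2}dx .$$
Put $r_0=d^{-1/2}$. Since $\kappa_{d-1}/\kappa_d\ge\sqrt{d/2\pi}$, we have for $d\ge3$
$$1-\alpha(r)\ge r\sqrt d/3\qquad(r\le r_0). \tag{4}$$
The overlap region fits inside a ball of radius $\sqrt{1-r^2/4}$, so $\alpha(r)\le(1-r^2/4)^{d/2}$. Maximizing the radial integrands gives
$$\int_{r<1}\alpha\le d\,(3/4)^{(d-1)/2},\qquad \int\alpha^2\le2d\,(16/27)^{(d-1)/2}. \tag{5}$$

In fixed dimension, the holes left by many random balls resemble cells of a Poisson hyperplane tessellation [10]. We need the stationary isotropic tessellation in which a ball of radius $\rho$ meets $\lambda d\rho$ hyperplanes on average. Let $\nabla_k$ be the $k$-dimensional content of the parallelepiped spanned by $k$ independent uniform unit vectors. The following facts are standard [11,12].

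(i) The mean number of cells per exclusion volume is
$$\nu(\lambda)=\kappa_d\frac{(\lambda d/2)^d}{d!}\,\mathbb E\nabla_d=\kappa_d^2\left(\frac{\lambda\kappa_{d-1}}{2\kappa_d}\right)^d=\left(\lambda e\sqrt{\frac{\pi}{2d}}\right)^de^{O(\ln d)}. \tag{6}$$

(ii) The cell $Z_0$ containing the origin is related to the typical cell $Z$ by
$$\mathbb E F(Z_0)=\nu\,\mathbb E\int_ZF(Z-x)\,dx .$$

(iii) The inradius of $Z$ is exponentially distributed with rate $\lambda d$. Given the inscribed ball, $d+1$ hyperplanes touch it. The others form the Poisson process of hyperplanes that miss it.

## III. CAVITY PROCEDURE

### A. An Exact Identity

The rate $\dot\lambda(t)$ is the probability that the origin is available, meaning that no center lies within unit distance of it. Let $b$ be the ball of radius $r_0$ about the origin. Define the *cavity process* by discarding every trial that falls in $b$, and let $\mathcal A_t$ be its available space.

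The true and cavity processes agree until a trial falls in $\mathcal A_t\cap b$. That trial is accepted in the true process and covers the origin. Such trials are independent of the cavity process, so
$$\dot\lambda(t)=\left\langle \mathbf 1\{0\in\mathcal A_t\}\exp\left[-\int_0^t\mathrm{vol}(\mathcal A_s\cap b)\,ds\right]\right\rangle_{\rm cav}. \tag{7}$$
The exponential is the probability that the hole around the origin has not been filled from inside.

### B. Poisson Closure

Only centers within distance $1+r_0$ enter Eq. (7). Their mean number is $\lambda e^{O(\sqrt d)}$, and two of them are typically a distance $\sqrt2$ apart. The closure treats them as a Poisson process whose intensity at time $t$ is $\lambda(t)$. This is a local form of the decorrelation principle [13].

To state it precisely, take a Poisson process of points $z$ outside the unit ball, with intensity increasing continuously from zero. Let $V_\lambda$ be the volume of the part of $b$ left uncovered by their exclusion spheres at intensity $\lambda$. It is nonincreasing in $\lambda$. Equation (7) becomes
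$$\dot\lambda=e^{-\lambda}\left\langle e^{-H(t)}\right\rangle,\qquad H(t)=\int_0^tV_{\lambda(s)}\,ds. \tag{8}$$
The curvature of the exclusion spheres is retained here. Setting $H=0$ recovers $\lambda=\ln(1+t)$.

### C. Size of the Neglected Terms

We now estimate the corrections to Eq. (8) for $\lambda\le(\frac12+o(1))d\ln d$.

*Ring diagrams.* Let $\delta n$ be a small fluctuation in the density of centers. It multiplies the local insertion rate by $\exp(-K*\delta n)$.

The fluctuation also changes $\langle e^{-H}\rangle$ by rescaling the holes. Hole volumes scale as $\lambda^{-d}$, so this effect is smaller by a factor of order $d/\lambda$. It adds to $K$ a thin shell near unit distance, of weight $O(1/\ln d)$. The shell changes neither the sign of the feedback nor the exponential rates below, and we omit it.

Using $\lambda$ as the clock, each Fourier mode obeys
$$d\,\delta n_k=-\hat K(k)\,\delta n_k\,d\lambda+dW_k,\qquad\langle|dW_k|^2\rangle=d\lambda, \tag{9}$$
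where $W$ is the shot noise of the insertions. Solving Eq. (9) sums the chain diagrams of the RSA expansion [14] and gives
$$S(k)=\frac{1-e^{-2\lambda\hat K(k)}}{2\lambda\hat K(k)}=\int_0^1e^{-2\theta\lambda\hat K(k)}d\theta. \tag{10}$$

By Eq. (3), $\lambda\hat K$ is never appreciably negative. No mode is therefore amplified, and the homogeneous solution is linearly stable. For $h=g_2-1$, Taylor's formula gives, uniformly in $k$,
$$\hat h=-\hat K+\tfrac23\lambda\hat K^2+O(\lambda^2|\hat K|^3),\qquad|\hat h+\hat K|\le\lambda\hat K^2. \tag{11}$$

Now let $f$ satisfy $|f|\le1$ and be supported in the ball of radius $1+r_0$. The leading departure of $\sum_z f(z)$ from Poisson statistics is its second factorial cumulant. Bound both $|f|$ and $K$ by the indicator of that ball and rescale. Equations (5) and (11) then give
$$\lambda^2\left|\iint f(x)f(y)h(x-y)\right|\le\lambda^2(1+r_0)^{3d}\left[\int_{r<1}\alpha+\lambda\int\alpha^2\right]\le\left(\tfrac34\right)^{d/2}e^{O(\sqrt d)}. \tag{12}$$

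*Nearby insertions.* If the origin is available, the availability of a point at distance $r$ is enhanced by the factor $e^{\lambda\alpha(r)}$. This factor is enormous for small $r$, which is why a low-order truncation misses saturation. Insertions inside $b$ are accounted for by $H$. The excess from outside $b$ is of order
$$\lambda\int_{r_0<r<1}\left(e^{\lambda\alpha}-1\right).$$
For $r<d^{-2/5}$, Eq. (4) and monotonicity give $\alpha\le2/3$. This range contributes at most $d^{-2d/5}d^{(1/3+o(1))d}$. For larger $r$ we have $\lambda\alpha\to0$, and the contribution is at most $2\lambda^2\int_{r<1}\alpha$. Both are exponentially small or smaller.

*Higher loops.* As in the equilibrium theory [8], we take the remaining diagrams, which contain further loops, to be no larger than the rings. This is the step that we do not prove. The tolerance is wide: Eq. (12) is exponentially small, whereas Eq. (1) allows an error $o(d)$ in $\ln\dot\lambda$.

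## IV. RESULTS AND DISCUSSION

### A. Saturation Density

A hole of volume $V$ contains the origin with probability proportional to $V$. Thus $e^{-\lambda}\langle1/V_\lambda\rangle$ counts holes per exclusion volume. The next two lemmas, proved in Appendix A, evaluate this count.

**Lemma 1.** For all $\lambda>0$,
$$\langle1/V_\lambda\rangle\le\sqrt{d+1}\;e^{32d^3/\lambda^2}\,\nu(\lambda).$$

**Lemma 2.** For each $\epsilon\in(0,1)$ there is a constant $C_\epsilon\ge1$ with the following property. Suppose that $\lambda/d\to\infty$ and that $H\ge0$ is any random variable with $\langle H\rangle\le e^{-C_\epsilon d}$. Then
$$\langle e^{-H}/V_\lambda\rangle\ge\nu(\lambda)\,e^{-\epsilon d-o(d)}.$$

We also need the mean hole volume. By Eq. (4) and $d!\le d^d$,
$$\langle V_\lambda\rangle=\int_be^{-\lambda(1-\alpha)}\le3^dv_\lambda,\qquad v_\lambda=(\sqrt d/\lambda)^d. \tag{13}$$
Equation (6) gives $\nu(\lambda)v_\lambda=(e\sqrt{\pi/2})^de^{O(\ln d)}$.

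**Theorem.** Let $\lambda(0)=0$, and suppose that
$$\dot\lambda=e^{-\lambda+\eta(t)}\langle e^{-H(t)}\rangle,$$
with $H$ as in Eq. (8) and $\bar\eta=\sup_t|\eta(t)|=o(d)$. Then $\lambda(\infty)=\Lambda_d+o(d)$.

*Proof.* For each fixed real $x$, substitution in Eq. (6) shows that
$$\ln\nu(\Lambda_d+xd)=\Lambda_d+o(d). \tag{14}$$
The equation of motion integrates to
$$e^{\lambda(t)}-1=\int_0^te^{\eta(s)}\langle e^{-H(s)}\rangle\,ds. \tag{15}$$

For the upper bound, monotonicity of $V_\lambda$ gives $H(s)\ge sV_{\lambda(t)}$ for $s\le t$. Hence
$$e^{\lambda(t)}-1\le e^{\bar\eta}\langle1/V_{\lambda(t)}\rangle .$$
By Lemma 1 and Eq. (14), this fails at $\lambda(t)=\Lambda_d+\epsilon d$ for any fixed $\epsilon>0$ and large $d$. The continuous function $\lambda(t)$ therefore never reaches that value.

For the lower bound, fix $\epsilon\in(0,1)$ and put $M=C_\epsilon+3$ and $\lambda_0=\Lambda_d-Md$. As long as $\langle H\rangle\le\frac12$, we have $\langle e^{-H}\rangle\ge\frac12$, and so
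$$dt\le2e^{\bar\eta+\lambda}\,d\lambda .$$
The function $e^\lambda\langle V_\lambda\rangle=\int_be^{\lambda\alpha}$ is increasing. While also $\lambda\le\lambda_0$, Eqs. (13) and (14) therefore give
$$\langle H\rangle\le2e^{\bar\eta}\lambda_0e^{\lambda_0}\langle V_{\lambda_0}\rangle\le\left(3e\sqrt{\pi/2}\right)^de^{-Md+o(d)}\le e^{-C_\epsilon d}.$$
So the condition $\langle H\rangle\le\frac12$ cannot fail before $\lambda$ reaches $\lambda_0$. This happens at a finite time $t_0$, and $\langle H(t_0)\rangle\le e^{-C_\epsilon d}$.

For $t\ge t_0$ we have $H(t)\le H(t_0)+(t-t_0)V_{\lambda_0}$. Equation (15), Lemma 2 and Eq. (14) now give
$$e^{\lambda(\infty)}\ge e^{-\bar\eta}\left\langle e^{-H(t_0)}/V_{\lambda_0}\right\rangle\ge e^{\Lambda_d-\epsilon d-o(d)}.$$
Since $\epsilon$ is arbitrary, the theorem follows. ∎

To accuracy $e^{o(d)}$, the saturation condition is thus
$$e^{-\lambda_s}\nu(\lambda_s)=1 .$$

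It is essential to use $\langle1/V\rangle$ rather than $1/\langle V\rangle$. Laplace's method in Eq. (13) gives $\nu\langle V_\lambda\rangle=\pi^de^{o(d)}$. Stopping when a hole of mean volume is filled would therefore give the third coefficient $1-\frac12\ln8\pi=-0.612\ldots$. The difference, $d\ln\pi$ centers per exclusion volume, is supplied by the many smaller holes.

Equation (1) exceeds the form $(d+2)(1-S_0)/2$ of Ref. [1] by a factor asymptotic to $\ln d$. It fixes the coefficient left open in Ref. [2] and excludes quadratic growth. Its leading term agrees with the bound of Ref. [4], and it remains below Klartag's lattice bound $2^d\phi\ge cd^2$ [15].

### B. Pair Correlation Function

Away from contact, Eq. (11) gives $g_2(r)-1=\frac23\lambda_s\alpha(r)$ up to a term of order $\lambda_s^2\int|\hat K|^3$. By the Cauchy–Schwarz inequality and Parseval's identity, this integral is at most $(\int\alpha^2)^{1/2}$. Both terms are exponentially small for $r>1$, in agreement with the decorrelation principle.

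The contact singularity comes from the last holes, as explained by Pomeau and Swendsen [16]. We can now find its amplitude.

During the final $O(1)$ increase of $\lambda$, the hole geometry changes only at relative order $d/\lambda$. Equation (15) then reads
$$e^{\lambda(t)}\simeq\left\langle\frac{1-e^{-tV}}{V}\right\rangle,$$
so $e^{\lambda(t)-\lambda_s}$ is the fraction of holes that have been filled. By property (iii), a fraction $\lambda_sd\,\Delta\rho$ of the holes have inradius in an interval $\Delta\rho$ near zero. These are filled last, and they add $\lambda_sd\,\Delta\rho$ centers per unit volume.

Such a hole is a simplex, whose ratio of surface to volume is $d/\rho$. A center placed uniformly in it has $(d/\rho)\,\Delta x$ neighbors with gap in $(x,x+\Delta x)$, for $x\ll\rho$. The total number of pairs per unit volume in that gap interval is $\frac12\lambda_s^2d\,g_2(1+x)\,\Delta x$. Integrating over $\rho\gtrsim x$ gives
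$$\tfrac12\lambda_s^2d\;g_2(1+x)\simeq\lambda_sd^2\ln(1/x)\qquad(x\to0).$$
This is the second relation in Eq. (2).

### C. Structure Factor

At saturation Eq. (10) becomes
$$S(k)\simeq\frac{1-\exp[-2\lambda_s\hat K(k)]}{2\lambda_s\hat K(k)}. \tag{16}$$
For $k=O(\sqrt{d\ln d})$ we have $\hat K(k)\simeq e^{-k^2/2d}$, and the omitted shell term gives relative corrections of order $1/\ln d$.

At $k=0$ we obtain $S_0\simeq1/(2\lambda_s)$. The number variance per exclusion volume therefore tends to $1/2$, as it does on random graphs of large degree [7], while the mean diverges. Saturated RSA packings become hyperuniform as $d\to\infty$, as anticipated in Ref. [3]. Density fluctuations are suppressed up to the wavenumber at which $\lambda_s\hat K=1$, namely $k\simeq\sqrt{2d\ln d}$.

Table I compares Eq. (2) with published simulations. We have performed none of our own.

**TABLE I.** Ratios computed from the data of Ref. [3]. Equation (2) predicts that the last two columns tend to one as $d/\lambda_s\to0$.

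| $d$ | $\lambda_s$ | $d/\lambda_s$ | $2\lambda_sS_0$ | $-a_0\lambda_s/(2d)$ |
|---|---|---|---|---|
| 2 | 2.188 | 0.91 | 0.26 | 0.85 |
| 3 | 3.073 | 0.98 | 0.34 | 0.82 |
| 4 | 4.161 | 0.96 | 0.42 | 0.77 |
| 5 | 5.465 | 0.91 | 0.50 | 0.76 |
| 6 | 6.995 | 0.86 | 0.54 | 0.70 |
| 7 | 8.756 | 0.80 | 0.55 | 0.73 |

The ratio involving $S_0$ rises steadily. The ratio involving $a_0$ has the predicted magnitude but shows no approach to one. The expansion parameter $d/\lambda_s$ is close to one throughout, so these data cannot test the asymptotic formulas.

## V. CONCLUSIONS

We have reduced high-dimensional RSA to a single equation for the filling of one hole among Poisson-distributed exclusion spheres. Its solution determines the saturation density through the term linear in $d$. Saturation occurs when random exclusion spheres of the same density would leave one hole per exclusion volume. The same picture gives the structure factor and the contact amplitude.

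The main open problem is a mathematical proof of the closure. By the theorem, it suffices to establish Eq. (8) within a factor $e^{o(d)}$, uniformly in time. The difficult range is the last stage, where the insertion rate near a point is dominated by a few holes and does not self-average.

## APPENDIX A: COUNTING THE HOLES

### 1. Proof of Lemma 1

Let $\mathcal A$ be the space left uncovered by open unit balls centered at a stationary Poisson process of intensity $\lambda$. Put $r=r_0/2$. If $|c|\le r$, then $B(c,r)\subset b$. Averaging over $c$ and using stationarity gives
$$e^{-\lambda}\langle1/V_\lambda\rangle=\mathbb E\frac{\mathbf 1\{0\in\mathcal A\}}{\mathrm{vol}(\mathcal A\cap b)}\le r^{-d}\,\mathbb P\{\mathrm{dist}(0,\mathcal A)\le r\}. \tag{A1}$$
The last probability is the volume fraction of the $r$-neighborhood of $\mathcal A$.

Let $c$ be in this neighborhood and let $x$ be a nearest point of $\mathcal A$. Almost surely $x$ lies on $k\le d$ spheres, with centers $x+n_i$ and linearly independent unit vectors $n_i$. The first-order conditions for a minimum give
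$$c=x+\sum_i\tau_in_i,\qquad\tau_i\ge0 .$$
If $k<d$, the second-order condition gives $\sum_i\tau_i\le1$. The map from the normal bundle of the intersection of these spheres to $c$ has Jacobian $(1-\sum_i\tau_i)^{d-k}\le1$.

By the Mecke and coarea formulas, uncovered $k$-fold intersections have mean content
$$e^{-\lambda}\frac{(\lambda d)^k}{k!}\,\mathbb E\nabla_k$$
per unit Euclidean volume, with normals weighted by $\nabla_k$. This weight is invariant under $n_i\to-n_i$. The cone $\{\tau_i\ge0\}$ therefore occupies on average a fraction $2^{-k}$ of the normal ball of radius $r$. It follows that
$$\mathbb P\{\mathrm{dist}(0,\mathcal A)\le r\}\le e^{-\lambda}\sum_{k=0}^dT_k,\qquad T_k=\frac{(\lambda dr/2)^k\kappa_k}{k!}\,\mathbb E\nabla_k. \tag{A2}$$
By Eq. (6), $T_d=r^d\nu(\lambda)$.

Put $j=d-k+1$. The ratio $\mathbb E\nabla_k/\mathbb E\nabla_{k-1}$ is the mean length of the projection of a uniform unit vector on a $j$-dimensional subspace. This is at least $\frac12\sqrt{j/d}$. Also $\kappa_{k-1}/\kappa_k\le\sqrt d$. Thus
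$$T_{k-1}/T_k\le a/\sqrt j,\qquad a=8d^{3/2}/\lambda .$$
The Cauchy–Schwarz inequality gives
$$\sum_kT_k\le T_d\sum_{j=0}^d\frac{a^j}{\sqrt{j!}}\le T_d\sqrt{d+1}\,e^{a^2/2}.$$
Together with Eqs. (A1) and (A2), this proves the lemma. ∎

### 2. Proof of Lemma 2

Let $R$ be a large constant and put $r=R\sqrt d/\lambda$. For large $d$ we have $r<r_0$. Write $V_\lambda=U+W$, where $U$ is the uncovered volume within distance $r$ of the origin. Splitting the exponent in Eq. (13) into two equal parts gives
$$\langle W\rangle\le6^de^{-Rd/6}v_\lambda. \tag{A3}$$

*Comparison with a flat cell.* If $|y|\le r$ and $|y-z|\ge1$, with $|z|>1$, then
$$y\cdot\frac z{|z|}\le|z|-1+\delta,\qquad\delta=r^2/2 .$$
The gaps $|z|-1$ form a Poisson process of rate at least $\lambda d$, with independent uniform directions. Thin this process to rate $\lambda d$. Then $U\le\mathrm{vol}(P)$, where $P$ is distributed as $Z_0$ conditioned to contain $B(0,\delta)$.

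Let $Z_\delta$ be the set of points of $Z$ at distance at least $\delta$ from its boundary. For any $v>0$, property (ii) gives
$$\left\langle\frac1{\mathrm{vol}(P)+v}\right\rangle\ge\nu(\lambda)\,\mathbb E\frac{\mathrm{vol}(Z_\delta)}{\mathrm{vol}(Z)+v}. \tag{A4}$$
We have dropped a conditioning factor greater than one.

*Cells that are not too small.* Put $\rho_0=\epsilon/\lambda$. By property (iii), the inradius of $Z$ exceeds $\rho_0$ with probability $e^{-\epsilon d}$. On that event, let $\rho_i$ be the distances of the hyperplanes from the incenter.

The cell contains the intersection of the symmetric slabs of half-widths $\rho_i$. Consider the Gaussian measure centered at the incenter with standard deviation $\rho_0$ in each coordinate. By Šidák's inequality [17], the intersection has measure at least $\prod_ip(\rho_i/\rho_0)$. Here $p(x)$ is the probability that a standard normal variable has modulus at most $x$.

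We have $-\ln p(1)<0.39$ and $-\int_1^\infty\ln p<1/4$. The $d+1$ touching hyperplanes therefore contribute at most $0.39(d+1)$ to $-\sum_i\ln p(\rho_i/\rho_0)$. The others contribute at most $\epsilon d/4$ on average. By Markov's inequality, the product exceeds $e^{-d}$ with conditional probability at least $1/2$.

The Gaussian density is at most $(2\pi\rho_0^2)^{-d/2}$, and $\kappa_d\le(2\pi e/d)^{d/2}$. So in that case
$$\mathrm{vol}(Z)\ge v:=(\epsilon/5)^dv_\lambda .$$

By convexity, $\mathrm{vol}(Z_\delta)\ge(1-\delta/\rho_0)^d\,\mathrm{vol}(Z)$. Moreover $\delta/\rho_0=R^2d/(2\epsilon\lambda)\to0$. Equation (A4) now yields
$$\left\langle\frac1{\mathrm{vol}(P)+v}\right\rangle\ge\nu(\lambda)e^{-\epsilon d-o(d)}. \tag{A5}$$

*Removing $H$ and $W$.* Restrict to the event that $H\le1$ and $W\le v$. Markov's inequality gives
$$e\left\langle\frac{e^{-H}}{V_\lambda}\right\rangle\ge\left\langle\frac1{\mathrm{vol}(P)+v}\right\rangle-\frac{\langle H\rangle}v-\frac{\langle W\rangle}{v^2}.$$
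The right side of Eq. (A5) exceeds $e^{-2d}/v_\lambda$ for large $d$. By Eq. (A3), the two subtracted terms total at most
$$\left[(5/\epsilon)^de^{-C_\epsilon d}+(150/\epsilon^2)^de^{-Rd/6}\right]/v_\lambda .$$
This is negligible once $C_\epsilon$ and $R$ are large enough in terms of $\epsilon$. ∎

## APPENDIX B: A TEST ON GHOST RSA PACKINGS

In ghost RSA [13], every trial blocks later trials, whether or not it is kept. We apply the linearization used in Eq. (9).

A trial at time $t$ is kept with probability $e^{-t}$. Let $\xi$ be the indicator of that event. The trial also changes the later insertion rate in mode $k$ by $-\hat Ke^{-s}$ at each time $s>t$. Its total contribution to the mode is $\xi-\hat Ke^{-t}$.

The trials are Poisson distributed and the final density is $\lambda=1$. Therefore
$$S(k)=\int_0^\infty\left(e^{-t}-2\hat Ke^{-2t}+\hat K^2e^{-2t}\right)dt=\tfrac12\left[1+(1-\hat K)^2\right].$$
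This is the high-dimensional limit obtained from the exact pair correlation function in Appendix B of Ref. [1], including $S_0=1/2$.
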